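\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[linesnumbered,ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mat}[1]{\mathbf{#1}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\normH}[1]{\|#1\|_{\mathrm H}}
\newcommand{\normF}[1]{\|#1\|_{\mathrm F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mat A}
\newcommand{\B}{\mat B}
\newcommand{\D}{\mat D}
\newcommand{\E}{\mat E}
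\newcommand{\K}{\mat K}
\newcommand{\Q}{\mat Q}
\newcommand{\U}{\mat U}
\newcommand{\W}{\mat W}
\renewcommand{\H}{\mat H}
\newcommand{\one}{\mat 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\balpha}{\boldsymbol\alpha}
\newcommand{\bbeta}{\boldsymbol\beta}
\newcommand{\bphi}{\boldsymbol\phi}
\newcommand{\bPhi}{\boldsymbol\Phi}

\title{Near-Optimal Spectral-Norm Approximate Minimization of Weighted Finite Automata over Arbitrary Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the approximate minimization of real weighted finite automata (WFAs) in the spectral norm of the Hankel matrix. Over one letter this problem is solved by Adamyan-Arov-Krein theory, and its extension to larger alphabets was left open. We give an approximation scheme for every finite alphabet, at the price of additional states. Given a WFA computing a square-summable function, an integer $k$ and an accuracy $\delta$, our algorithm returns a WFA with $O(k^5\delta^{-4}\log(k/\delta))$ states whose error is at most $1+\delta$ times that of the best WFA with $k$ states. This bound on the size does not depend on the input automaton or on the alphabet. The algorithm is deterministic and takes polynomial time in real arithmetic. Its main step restores the Hankel property of a low-rank approximation, using the fact that a small automaton has few time scales.
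\end{abstract}

\section{Introduction}

A weighted finite automaton (WFA) assigns a number to each string by multiplying matrices. Automata that are learned from data, or extracted from another model, can have many more states than their behaviour warrants. The \emph{approximate minimization problem} asks for a small automaton whose function is as close as possible to that of a given large one~\cite{BPP15,BPP19}.

Balle, Lacroce, Panangaden, Precup and Rabusseau~\cite{BLPPR} proposed to measure the error by the spectral norm of the difference of the two Hankel matrices. This norm can be computed efficiently, depends only on the functions, and dominates the $\ell^2$ distance. For a one-letter alphabet they used the theory of Adamyan, Arov and Krein (AAK)~\cite{AAK} to compute the optimal approximation. The applications that motivate the problem, such as language modelling, involve several letters. That case is posed as an open problem in~\cite{BLPPR} and again in~\cite{LPR,LBPR}. The difficulty is that a low-rank approximation of a Hankel matrix is usually not Hankel, so it does not describe an automaton. Over one letter, function theory on the unit circle repairs this at no cost. That argument is not available on a free monoid.

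We show that the optimal error can nevertheless be matched, up to any prescribed factor and over any alphabet, if the number of states may grow polynomially in the target size. Our contributions are the following.
\begin{itemize}
\item We give a polynomial-time algorithm that comes within a factor $1+\delta$ of the best error attainable with $k$ states, using $O(k^5\delta^{-4}\log(k/\delta))$ states (Theorem~\ref{thm:main}). Neither bound depends on the size of the input, the number of letters, or the rate at which the function decays. To our knowledge, this is the first spectral-norm guarantee relative to the optimum for more than one letter.
\item We introduce a way to restore the Hankel property while keeping the rank small. We average a matrix over all the ways of cutting a string in two, with weights that reproduce Hankel matrices exactly. We prove that $O(k^2\log k)$ exponential weights suffice, however slowly the function decays (Theorem~\ref{thm:chain}).
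\item As an intermediate result, we obtain an automaton with $O(k^3\log(2k))$ states whose error is at most $20\sqrt k$ times the optimum (Corollary~\ref{cor:coarse}).
\end{itemize}
We do not compute the optimal automaton with exactly $k$ states, and we have not tried to make the constants small.

\section{Background}

\subsection{Preliminaries}

The alphabet $\Sigma$ has $d\ge1$ letters, $\varepsilon$ is the empty string, and $\N=\{0,1,\dots\}$. We write $\ell^2$ for the real Hilbert space of square-summable functions on $\Sigma^*$, with norm $\norm{x}_2$. The $\ell^2$ norm of the restriction of $x$ to strings of length $t$ is $\norm{x}_{(t)}$. The orthogonal projection onto a subspace $N$ is $\mat P_N$, and $\one$ is the identity. For a matrix, possibly infinite, $\norm{\cdot}$ is the spectral norm and $\normF{\cdot}$ the Frobenius norm. Singular numbers $\sigma_0\ge\sigma_1\ge\cdots$ are indexed from zero, $\rho(\cdot)$ is the spectral radius, and $\preceq$ is the semidefinite order.

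We use the ellipsoid method in the following form.

\begin{theorem}[{\cite[Section 5.2]{BN}}]\label{thm:ellipsoid}
Let $\mathcal F$ be a set defined by linear matrix inequalities. Suppose that it lies in a known ball of radius $R$ and contains a ball of radius $r$. Let $\psi$ be the largest eigenvalue of an affine symmetric matrix function, and let $0<\zeta<1$. A point of $\mathcal F$ at which $\psi\le\min_{\mathcal F}\psi+\zeta(\max_{\mathcal F}\psi-\min_{\mathcal F}\psi)$ can be found with a number of operations polynomial in the size of the data and in $\log(R/(r\zeta))$.
\end{theorem}

\subsection{Weighted Finite Automata}\label{sec:wfa}

A WFA with $n$ states is a tuple $A=\langle\balpha,\{\A_a\},\bbeta\rangle$ with $\balpha,\bbeta\in\R^n$ and $\A_a\in\R^{n\times n}$ for $a\in\Sigma$. It computes $f(w)=\balpha^\top\A_w\bbeta$, where $\A_w=\A_{w_1}\cdots\A_{w_t}$ for $w=w_1\cdots w_t$. The \emph{Hankel matrix} of $f$ is given by $\H_f(p,s)=f(ps)$.

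\begin{theorem}[\cite{CP,Fliess}]
The least number of states of a WFA computing $f$ is the rank of $\H_f$.
\end{theorem}

We call this number $\rank f$. It is subadditive, and it does not increase when $f(w)$ is multiplied by $r^{|w|}$ for a constant $r$. We put $\normH f=\norm{\H_f}$ and $\normF f=\normF{\H_f}$. Since $f$ is a column of $\H_f$, and $f(w)$ fills $|w|+1$ entries,
\begin{equation}\label{eq:norms}
\norm f_2\le\normH f\le\normF f=\Big(\sum_{t\ge0}(t+1)\norm f_{(t)}^2\Big)^{1/2}.
\end{equation}

For a string $p$, let $(\partial_px)(s)=x(ps)$. Every $x\in\ell^2$ satisfies
\begin{equation}\label{eq:isometry}
\norm x_2^2=x(\varepsilon)^2+\sum_{a\in\Sigma}\norm{\partial_ax}_2^2 .
\end{equation}

\begin{definition}
A finite-dimensional subspace $N\subset\ell^2$ is \textbf{left-invariant} if $\partial_aN\subseteq N$ for every letter $a$. It is \textbf{right-invariant} if it becomes left-invariant when all strings are reversed.
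\end{definition}

If $f\in\ell^2$ has finite rank, then the rows of $\H_f$ span a left-invariant space, which we call the \emph{row space} of $f$. The columns span a right-invariant space, its \emph{column space}. Conversely, a basis of a left-invariant space can be written as the entries of $s\mapsto\B_s\bbeta$, and a basis of a right-invariant space as the entries of $p\mapsto\balpha^\top\B'_p$, for suitable square matrices $\B_a,\B'_a$. This is how we store such spaces. In particular, every element of an invariant space $N$ has rank at most $\dim N$.

For a left-invariant space $X$, regard the $\partial_a$ as operators on $X$ and define
\[
\cL(\U)=\sum_{a}\partial_a^*\,\U\,\partial_a .
\]
We have $\ip{\cL^t(\one)x}{x}=\sum_{t'\ge t}\norm x_{(t')}^2\to0$ and $\norm{\cL^t(\U)}\le\norm{\U}\norm{\cL^t(\one)}$. Hence $\rho(\cL)<1$. The operator $\W=\sum_{t\ge0}\cL^t(\one)$ satisfies
\begin{equation}\label{eq:W}
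\W\succeq\one,\qquad \W-\cL(\W)=\one,\qquad \ip{\W x}{x}=\sum_w\norm{\partial_wx}_2^2=\normF x^2 .
\end{equation}
We write $T(X)=\norm\W$. For $x\in X$ we also have $\norm x_{(t)}^2=\ip{\cL^t(\one-\cL(\one))x}{x}$. So this sequence obeys the linear recurrence given by the characteristic polynomial of $\cL$, which has order $(\dim X)^2$. The next lemma, proved in Appendix~\ref{app:seq}, describes such sequences. Throughout the paper,
\[
r_l=1-2^{-l}\quad(l\in\N),\qquad 0^0=1 .
\]

\begin{lemma}\label{lem:seq}
Let $\nu:\N\to[0,\infty)$ obey a linear recurrence of order $m$ whose characteristic roots $\mu_1,\dots,\mu_m$ have modulus at most $\varrho<1$. Put $\tau_i=\lfloor-\log_2(1-|\mu_i|)\rfloor$. Then
\begin{enumerate}
\item[(a)] $\sum_t(t+1)\nu(t)\le2m\norm\nu_1/(1-\varrho)$;
\item[(b)] $\sum_t(t+1)\nu(t)r_l^t\le8\norm\nu_1\sum_{i=1}^m2^{\,l-|l-\tau_i|}$ for every $l\in\N$;
\item[(c)] $\sum_t\sqrt{\nu(t)/(t+1)}\le48m\sqrt{\norm\nu_1}$.
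\end{enumerate}
\end{lemma}

Part (a) and Equation~\ref{eq:W} give
\begin{equation}\label{eq:T}
T(X)\le\frac{2(\dim X)^2}{1-\rho(\cL)} .
\end{equation}

\subsection{AAK Theory}

Let $f\in\ell^2$ have finite rank, and let $\sigma_i$ be the singular numbers of $\H_f$. The quantity we want to attain is
\[
\opt_k=\inf\{\normH{f-g}:\rank g\le k\}.
\]
The Eckart-Young theorem and the choice $g=0$ give $\sigma_k\le\opt_k\le\sigma_0$.

\begin{theorem}[\cite{AAK}]
If $d=1$, then $\opt_k=\sigma_k$.
\end{theorem}

Popescu~\cite{Popescu} proved a noncommutative AAK theorem, and~\cite{LPR} proposes to apply it to WFAs. Let $\mat S_ae_w=e_{aw}$ and $\mat R_ae_w=e_{wa}$ be the shifts on the canonical basis of $\ell^2$, so that $\H_f\mat S_a=\mat R_a^*\H_f$. For this relation, Popescu's theorem would require $\norm{\sum_a\mat R_a^*h_a}_2^2\le\sum_a\norm{h_a}_2^2$ for all $h_a$. Taking $h_a=e_{ba}$ for a fixed letter $b$ gives $d^2$ on the left and $d$ on the right. The theorem therefore does not apply directly when $d\ge2$. We compare our error with $\opt_k$ itself, and use an argument of AAK type only to find invariant subspaces.

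\section{Approximate Minimization}\label{sec:main}

\subsection{Assumptions}

The input is a minimal WFA $A=\langle\balpha,\{\A_a\},\bbeta\rangle$ with $n$ states, computing a function $f\in\ell^2$. This is exactly the condition for $\H_f$ to be bounded, and it holds for every WFA that computes a probability distribution. The maps $\cL$ of the row space of $f$ and of its reversal are similar to $\sum_a\A_a\otimes\A_a$ or its transpose. So the spectral radius $\rho$ of this matrix is less than one. For a target size $1\le k<n$, we define the condition number
\[
\chi=\frac{n\,\sigma_0}{(1-\rho)\,\sigma_k}.
\]
If the weights are rational, then $\log\chi$ is polynomial in the bit length of the input. Indeed, $\rho$ and the $\sigma_i^2$ are eigenvalues of rational matrices of polynomial bit length.

We count arithmetic operations on real numbers, and charge a polynomial cost for a symmetric eigenvalue decomposition. This is the convention used in~\cite{BLPPR} for the Schur decomposition. Semidefinite programs are solved only approximately, by Theorem~\ref{thm:ellipsoid}. We do not analyze rounding errors.

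\subsection{Problem Formulation}

Given $A$, $k$ and $\delta$, we look for a function $g$ of small rank with $\normH{f-g}\le(1+\delta)\opt_k$. The following is our main result.

\begin{theorem}\label{thm:main}
Let $A$ be a minimal WFA with $n$ states over $d$ letters, computing $f\in\ell^2$. Let $1\le k<n$ and $0<\delta\le1/2$. Algorithm~\ref{alg:main} returns a WFA with
\[
O\Big(k^3\delta^{-4}\min\big\{k^2\log(k/\delta),\ \log(\chi/\delta)\big\}\Big)
\]
states, computing a function $g$ such that
\[
\norm{\H_f-\H_g}\le(1+\delta)\opt_k .
\]
The implied constant is absolute. The number of operations is polynomial in $n$, $d$, $1/\delta$ and $\log\chi$.
\end{theorem}

The construction has four steps.
\begin{enumerate}
\item \emph{Compute invariant subspaces.} We find a matrix $\K$ of rank at most $2k$, within $4\opt_k$ of $\H_f$, whose rows and columns lie in small invariant spaces. It need not be Hankel.
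\item \emph{Restore the Hankel property.} We turn $\K$ into a sum of small automata, one for each dyadic range of string lengths.
\item \emph{Merge the unused scales.} We show that all but $O(k^2\log(k/\delta))$ of these ranges can be merged. This gives a function $g_0$ with error $O(\sqrt k)\opt_k$.
\item \emph{Correct the error.} The difference between $g_0$ and a near-optimal solution is close to a function of low rank and controlled Frobenius norm. A greedy iteration exploits this to reach the factor $1+\delta$.
\end{enumerate}

\subsection{Spectral-Norm Approximate Minimization}

We put $\eta=\delta/7$. For the analysis we fix a number $\gamma>\opt_k$ and a function $g^*$ with $\rank g^*\le k$ and $\normH{f-g^*}\le\gamma$. The algorithm never uses $g^*$, and it needs $\gamma$ only in the last step.

\subsubsection{Computation of the Invariant Subspaces}

Let $X$ and $N$ be left-invariant, and let $\Q$ be the operator on $X$ with $\ip{\Q x}{x}=\dist(x,N)^2$. Then
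\begin{equation}\label{eq:relax}
\mat 0\preceq\Q\preceq\one,\qquad\cL(\Q)\preceq\Q,\qquad\tr(\one-\Q)\le\dim N .
\end{equation}
The second condition holds because $\partial_a\mat P_Nx\in N$, so that Equation~\ref{eq:isometry} gives
\[
\sum_a\dist(\partial_ax,N)^2\le\sum_a\norm{\partial_a(x-\mat P_Nx)}_2^2\le\dist(x,N)^2 .
\]
The third holds because $\tr(\one-\Q)=\tr(\mat P_X\mat P_N)$. These conditions are convex in $\Q$. The next lemma recovers a subspace from such an operator. It is a tool in the tradition of~\cite{BH,TV,Popescu}, and we prove the algorithmic form that we need in Appendix~\ref{app:round}.

\begin{lemma}\label{lem:round}
Let $X$ be left-invariant and $0<\zeta<1$. Let $\Q$ be a symmetric operator on $X$ with $\mat 0\preceq\Q\preceq2\cdot\one$ and $\cL(\Q)\preceq\Q$, having $p$ eigenvalues smaller than $1$. One can compute a left-invariant space $N$ with $\dim N\le p$ and
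\[
\dist(x,N)^2\le\ip{\Q x}{x}+\zeta\norm x_2^2\qquad(x\in X).
\]
The cost is polynomial in $d$, $\dim X$ and $\log(T(X)/\zeta)$.
\end{lemma}

We shall apply it to several spaces at once. Let $X_1,\dots,X_L$ be left-invariant and let $\mat Y_l:\R^m\to X_l$ be linear maps. For a tuple $\mathcal N=(N_1,\dots,N_L)$ of left-invariant spaces, put
\[
\dim\mathcal N=\sum_l\dim N_l,\qquad e(\mathcal N)=\max_{\norm y_2\le1}\sum_l\dist(\mat Y_ly,N_l)^2 .
\]

\begin{theorem}\label{thm:sub}
Let $\kappa\ge1$, $0<\lambda\le1/2$ and $0<\zeta<1$. One can compute a tuple $\mathcal N$ with $\dim\mathcal N\le\kappa/\lambda$ such that
\[
e(\mathcal N)\le\frac{e(\mathcal N^*)}{1-\lambda}+\zeta\,e(0)\qquad\text{whenever }\dim\mathcal N^*\le\kappa .
\]
The cost is polynomial in $d$, $m$, $L$, $\sum_l\dim X_l$ and $\log(T/\zeta)$, where $T=\max_lT(X_l)$.
\end{theorem}

\begin{proof}
Minimize $\norm{\sum_l\mat Y_l^*\Q_l\mat Y_l}$ subject to
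\[
\mat 0\preceq\Q_l\preceq\one,\qquad\cL(\Q_l)\preceq\Q_l,\qquad\sum_l\tr(\one-\Q_l)\le\kappa .
\]
By Equation~\ref{eq:relax}, the minimum is at most $e(\mathcal N^*)$. On the feasible set the objective lies in $[0,e(0)]$. Put $c=1/(2\sum_l\dim X_l)$. By Equation~\ref{eq:W}, the feasible set contains all tuples within spectral distance $c/(4T)$ of $\Q_l=(1-c)\one+c\W_l/(2T)$. So Theorem~\ref{thm:ellipsoid} finds a feasible tuple of value at most $e(\mathcal N^*)+\zeta e(0)/4$.

Apply Lemma~\ref{lem:round} to each $\Q_l/(1-\lambda)$, with accuracy $\zeta/2$. An eigenvalue of this operator below $1$ is an eigenvalue of $\one-\Q_l$ above $\lambda$, and there are at most $\kappa/\lambda$ of these in total. The resulting tuple satisfies
\[
e(\mathcal N)\le\frac{e(\mathcal N^*)+\zeta e(0)/4}{1-\lambda}+\frac{\zeta e(0)}2\le\frac{e(\mathcal N^*)}{1-\lambda}+\zeta e(0).\qedhere
\]
\end{proof}

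\begin{corollary}\label{cor:K}
One can compute a left-invariant space $N$ and a right-invariant space $N'$, each of dimension at most $2k$, such that $\K=\mat P_{N'}\H_f\mat P_N$ satisfies $\norm{\H_f-\K}\le4\opt_k$.
\end{corollary}

\begin{proof}
Use Theorem~\ref{thm:sub} with a single space, the row space of $f$, and with $\mat Y$ the restriction of $\H_f^\top$ to the column space. Then $e(N)=\norm{\H_f(\one-\mat P_N)}^2$. If $N^*$ is the row space of a function $g\in\ell^2$ of rank at most $k$, then $\H_g(\one-\mat P_{N^*})=\mat 0$, so $e(N^*)\le\normH{f-g}^2$. The choices $\kappa=k$, $\lambda=1/2$ and $\zeta=\sigma_k^2/(2\sigma_0^2)$ give $e(N)\le3\opt_k^2$.

The same argument for the reversal of $f$ gives $N'$. Finally,
\[
\H_f-\K=\H_f(\one-\mat P_N)+(\one-\mat P_{N'})\H_f\mat P_N,
\]
and $2\sqrt3\le4$.
\end{proof}

The analysis will revolve around the matrix
\[
\E=\H_{g^*}-\K .
\]
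Its rows lie in a left-invariant space, and its columns in a right-invariant space, each of dimension at most $3k$. Since $\norm\E\le5\gamma$ and $\rank\E\le3k$,
\begin{equation}\label{eq:E}
\normF\E\le9\sqrt k\,\gamma .
\end{equation}

\subsubsection{Restoration of the Hankel Property}

A matrix $\mat M$ proposes $|w|+1$ values for a string $w$, one for each cut $w=ps$. Their plain average gives the nearest Hankel matrix in the Frobenius norm, but it can destroy the rank.

\begin{example}
Let $\Sigma=\{a\}$, and let $\mat M(p,s)$ be $2^{-|p|}$ if $s=\varepsilon$ and zero otherwise. This matrix has rank one. The average over the cuts of $a^t$ is $2^{-t}/(t+1)$, which no WFA computes.
\end{example}

We use exponential weights instead. For $0\le i<j$, define the function
\begin{equation}\label{eq:gamma}
(\Gamma_{ij}\mat M)(w)=(r_j-r_i)\sum_{w=ps}r_j^{|p|}\,r_i^{|s|}\,\mat M(p,s),
\end{equation}
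and abbreviate $\Gamma_l=\Gamma_{l-1,l}$. For a function $g$, put $g^{(l)}(w)=r_l^{|w|+1}g(w)$. Then $g^{(0)}=0$. Moreover $\normH{g^{(l)}}\le\normH g$, because $\H_{g^{(l)}}$ is obtained by multiplying $\H_g$ on both sides by diagonal contractions.

\begin{lemma}\label{lem:cut}
\begin{enumerate}
\item[(a)] For every function $g$, we have $\Gamma_{ij}\H_g=g^{(j)}-g^{(i)}$.
\item[(b)] Suppose that the rows of $\mat M$ lie in a left-invariant space $N$ and its columns in a right-invariant space $N'$. For all real $r,r'$, the function $w\mapsto\sum_{w=ps}r'^{|p|}r^{|s|}\mat M(p,s)$ has rank at most $\dim N+\dim N'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the identity $(r_j-r_i)\sum_{t'=0}^tr_j^{t'}r_i^{t-t'}=r_j^{t+1}-r_i^{t+1}$. For (b), choose bases and write $\mat M(p,s)=\balpha^\top\B'_p\mat C\B_s\bbeta$. The function is computed by the WFA with initial vector, transitions and final vector
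\[
\begin{pmatrix}\balpha\\ \mat 0\end{pmatrix},\qquad
\begin{pmatrix}r'\B'_a& r\mat C\B_a\\ \mat 0& r\B_a\end{pmatrix},\qquad
\begin{pmatrix}\mat C\bbeta\\ \bbeta\end{pmatrix}.
\]
Paths that stay in the first block account for the cut with $s=\varepsilon$. Every other path changes block on the first letter of $s$.
\end{proof}

Let $L$ be the least positive integer such that
\begin{equation}\label{eq:L}
\normH{f-f^{(L)}}\le\eta\sigma_k .
\end{equation}
We claim that $L=O(\log(\chi/\delta))$. The sequences $(t+1)^i\norm f_{(t)}^2$, for $i=0,1,2$, obey recurrences of order $(i+1)n^2$ with roots of modulus at most $\rho$. Since $1-r_l^{t+1}\le2^{-l}(t+1)$, three applications of Lemma~\ref{lem:seq}(a) give
\[
\normF{f-f^{(l)}}^2\le4^{-l}\sum_t(t+1)^3\norm f_{(t)}^2\le4^{-l}\,\frac{48n^6\sigma_0^2}{(1-\rho)^3}\le\big(2^{-l}\,7\chi^3\sigma_k\big)^2 ,
\]
which proves the claim.

By Lemma~\ref{lem:cut}(a), the sum of the $\Gamma_l\H_{g^*}$ telescopes:
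\begin{equation}\label{eq:telescope}
(g^*)^{(L)}=\sum_{l=1}^L\Gamma_l\K+\sum_{l=1}^L\Gamma_l\E .
\end{equation}
The first sum can be computed, and the second is linear in the small matrix $\E$. However, the first sum may need $4kL$ states, and $L$ is not bounded in terms of $k$ and $\delta$.

\subsubsection{Merging of the Unused Scales}

The next lemma says that $\E$ is active only at string lengths near $2^\tau$, for $\tau$ in a small set.

\begin{lemma}\label{lem:scales}
There is a set $\cT\subset\N$ with $0\in\cT$ and $|\cT|\le19k^2$ such that, writing $\Delta(l)=\dist(l,\cT)$ and $\Lambda=2^{22}k^5$,
\[
\normF{\Gamma_{ij}\E}\le\Lambda\,2^{(j-i-\Delta(i)-\Delta(j))/2}\,\normF\E\qquad(0\le i<j).
\]
\end{lemma}

\begin{proof}
Take orthonormal bases of the two invariant spaces that contain the rows and the columns of $\E$. Let $\nu(t)$ be the sum of $\norm x_{(t)}^2$ over the vectors $x$ of both bases. Then $\norm\nu_1\le6k$, and $\nu$ obeys a recurrence of order $m\le18k^2$ with roots in the open unit disc. Let $\cT$ consist of $0$ and the integers $\tau_1,\dots,\tau_m$ of Lemma~\ref{lem:seq}.

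On either space, restriction to strings of length $t$ has norm at most $\sqrt{\nu(t)}$. So the block of $\E$ with $|p|=t$ and $|s|=t'$ has Frobenius norm at most $\sqrt{\nu(t)\nu(t')}\normF\E$. Put $\theta_l(t)=r_l^t\sqrt{\nu(t)}$. Since $r_j-r_i\le2^{-i}$, the triangle inequality in Equation~\ref{eq:gamma} gives
\begin{equation}\label{eq:conv}
\norm{\Gamma_{ij}\E}_{(t)}\le2^{-i}\normF\E\,(\theta_j*\theta_i)(t).
\end{equation}

Let $G_l^2=\sum_t(t+1)\theta_l(t)^2$. Lemma~\ref{lem:seq}(b) gives $G_l^2\le48km\,2^{l-\Delta(l)}$. The sequence $(t+1)\theta_l(t)^2$ obeys a recurrence of order $2m$ with roots in the open disc, so Lemma~\ref{lem:seq}(c) gives $\norm{\theta_l}_1\le96mG_l$.

Multiply Equation~\ref{eq:conv} by $\sqrt{t+1}$, and use $\sqrt{t'+t''+1}\le\sqrt{t'+1}+\sqrt{t''+1}$ inside the convolution. Young's inequality yields
\[
\normF{\Gamma_{ij}\E}\le2^{-i}\normF\E\big(G_j\norm{\theta_i}_1+G_i\norm{\theta_j}_1\big)\le192m\,2^{-i}G_iG_j\normF\E .
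\]
Now insert the bounds on $G_i$ and $G_j$, and note that $192\cdot48km^2\le\Lambda$.
\end{proof}

Observe what happens when $\Delta$ has slope $1$ or $-1$ on $[i,j]$. The exponent in the lemma is then $-\min\{\Delta(i),\Delta(j)\}$, \emph{whatever the length of the interval}. So two terms are enough to cross any gap in $\cT$.

A \emph{chain} is an increasing sequence of integers from $0$ to $L$, and its \emph{links} are the pairs $(i,j)$ of consecutive terms. The \emph{cost} of a chain is the sum over its links of
\[
c(i,j)=\Big\|\Gamma_{ij}\K-\sum_{l=i+1}^j\Gamma_l\K\Big\|_{\mathrm H}.
\]
Set
\begin{equation}\label{eq:J}
h=\lceil\log_2(2^{33}k^8/\eta)\rceil,\qquad J=\min\{L,\ 19k^2(2h+3)\}.
\end{equation}
Among the chains with at most $J$ links, choose one of least cost, and let
\begin{equation}\label{eq:g0}
g_0=\sum_{\text{links }(i,j)}\Gamma_{ij}\K .
\end{equation}
This chain is found by dynamic programming, without knowing $\cT$.

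\begin{theorem}\label{thm:chain}
The function $g_0$ has rank at most $4kJ$. There is a set $\mathcal J\subseteq\{1,\dots,L\}$ with $|\mathcal J|\le J$ such that
\[
\Big\|f-g_0-\sum_{l\in\mathcal J}\Gamma_l\E\Big\|_{\mathrm H}\le(1+3\eta)\gamma .
\]
\end{theorem}

\begin{proof}
The rank bound follows from Lemma~\ref{lem:cut}(b).

For the error, we exhibit a cheap chain. It consists of $L$ and of the integers $0\le l\le L$ that satisfy one of two conditions: either $\Delta(l)\le h$, or $l$ is at distance less than $1$ from the midpoint of two consecutive elements of $\cT$. This chain has at most $|\cT|(2h+3)$ links and at most $L$ links, hence at most $J$. Its links of length one have cost zero. Let $\mathcal J$ be the set of their right endpoints.

Call the other links \emph{long}. On a long link $(i,j)$ we have $\Delta\ge h$, and no element of $\cT$ and no midpoint lies strictly between $i$ and $j$. So $\Delta$ has constant slope $\pm1$ there. Each maximal interval of constant slope contains at most one long link, so there are at most $2|\cT|$ long links. For each of them, Lemma~\ref{lem:scales} gives
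\[
\normF{\Gamma_{ij}\E}\le\Lambda2^{-h}\normF\E,\qquad
\sum_{l=i+1}^j\normF{\Gamma_l\E}\le2\Lambda2^{-h}\normF\E .
\]
For the second bound, note that the numbers $\min\{\Delta(l-1),\Delta(l)\}$ are distinct integers, all at least $h$.

By Lemma~\ref{lem:cut}(a), the map $\Gamma_{ij}-\sum_{l=i+1}^j\Gamma_l$ vanishes on $\H_{g^*}$. We may therefore replace $\K$ by $\E$ in the definition of $c(i,j)$. It follows that both the cost of our chain and $\sum_{l\notin\mathcal J}\normF{\Gamma_l\E}$ are at most
\[
6|\cT|\Lambda2^{-h}\normF\E\le2^{33}k^82^{-h}\gamma\le\eta\gamma ,
\]
where we used Equation~\ref{eq:E}. The chain defining $g_0$ is no more expensive, so
\[
\Big\|g_0-\sum_{l=1}^L\Gamma_l\K\Big\|_{\mathrm H}\le\eta\gamma .
\]
Finally, Equation~\ref{eq:telescope} gives
\[
f-g_0-\sum_{l\in\mathcal J}\Gamma_l\E=(f-g^*)^{(L)}+\big(f-f^{(L)}\big)+\Big(\sum_{l=1}^L\Gamma_l\K-g_0\Big)+\sum_{l\notin\mathcal J}\Gamma_l\E .
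\]
In the norm $\normH\cdot$, the first term is at most $\gamma$ and each of the others is at most $\eta\gamma$.
\end{proof}

\subsubsection{Solution to the Approximation Problem}\label{sec:correct}

It remains to find a substitute for the unknown term $\sum_{l\in\mathcal J}\Gamma_l\E$. We search for it in the Hilbert space $(\ell^2)^L$, whose norm we also denote by $\norm\cdot_2$. For $\mat u=(u_1,\dots,u_L)$ in this space, let
\[
(\cS\mat u)(w)=\sum_{l=1}^L2^{-(l+1)/2}\,r_l^{|w|/2}\,u_l(w),\qquad\rank\mat u=\sum_l\rank u_l .
\]
Clearly $\rank\cS\mat u\le\rank\mat u$. Set
\begin{equation}\label{eq:par}
R=18\sqrt k\,\gamma,\qquad\kappa=6kJ,\qquad\lambda=\frac{\eta^2}{648k},\qquad q=\Big\lceil\frac{1296k}{\eta^2}\Big\rceil .
\end{equation}
These choices give $R\sqrt{2\lambda}=\eta\gamma$ and $2R/\sqrt q\le\eta\gamma$.

\begin{lemma}\label{lem:synth}
We have $\normF{\cS\mat u}\le\norm{\mat u}_2$ for all $\mat u$. Moreover, $\sum_{l\in\mathcal J}\Gamma_l\E=\cS\mat u^*$ for some $\mat u^*$ with $\norm{\mat u^*}_2\le R$ and $\rank\mat u^*\le\kappa$.
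\end{lemma}

\begin{proof}
Both norm bounds come from
\begin{equation}\label{eq:riemann}
\sum_{l\ge1}2^{-l-1}r_l^t=\sum_{l\ge1}(r_{l+1}-r_l)r_l^t\le\int_0^1r^t\,dr=\frac1{t+1}.
\end{equation}
With Cauchy-Schwarz, this gives $(|w|+1)(\cS\mat u)(w)^2\le\sum_lu_l(w)^2$. Summing over $w$ proves the first claim.

For the second, put $u_l^*(w)=2^{(l+1)/2}r_l^{-|w|/2}(\Gamma_l\E)(w)$ if $l\in\mathcal J$, and $u_l^*=0$ otherwise. By Lemma~\ref{lem:cut}(b), $\rank u_l^*\le6k$. For $|w|=t$ we have $|(\Gamma_l\E)(w)|\le2^{-l}r_l^t\sum_{w=ps}|\E(p,s)|$, and hence
\[
u_l^*(w)^2\le4(t+1)\,2^{-l-1}r_l^t\sum_{w=ps}\E(p,s)^2 .
\]
Summing over $l$ with Equation~\ref{eq:riemann}, and then over $w$, gives $\norm{\mat u^*}_2\le2\normF\E\le R$.
\end{proof}

Put $\gamma'=(1+3\eta)\gamma$ and $\mat u_0=\mat 0$. Given $\mat u_j$, we define $\mat u_{j+1}$ as follows.
\begin{enumerate}
\item[(i)] Let $\mat G_j$ be the Hankel matrix of $f-g_0-\cS\mat u_j$. Let $\bPhi_j$ be the matrix obtained from its singular value decomposition by replacing each singular number $\sigma$ with $\max\{\sigma-\gamma',0\}$.
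\item[(ii)] Let $\bphi=(\phi_1,\dots,\phi_L)$, where $\phi_l(w)=2^{-(l+1)/2}r_l^{|w|/2}\sum_{w=ps}\bPhi_j(p,s)$. Each $\phi_l$ has finite rank by Lemma~\ref{lem:cut}(b).
\item[(iii)] Apply Theorem~\ref{thm:sub} with $X_l$ the row space of $\phi_l$, with $m=1$ and $\mat Y_l1=\phi_l$, and with parameters $\kappa$, $\lambda$ and $\zeta=\lambda$. Let $\mat P$ be the componentwise projection onto the resulting tuple $\mathcal N$.
\item[(iv)] Let $\mat v_j=R\,\mat P\bphi/\norm{\mat P\bphi}_2$, or $\mat v_j=\mat 0$ if $\mat P\bphi=\mat 0$. Set $\mat u_{j+1}=(j\mat u_j+\mat v_j)/(j+1)$.
\end{enumerate}

\begin{theorem}\label{thm:correct}
For every $\gamma>0$, the function $g=g_0+\cS\mat u_q$ has rank at most $4kJ+q\kappa/\lambda$. If $\gamma>\opt_k$, then $\normH{f-g}\le(1+5\eta)\gamma$.
\end{theorem}

\begin{proof}
The vector $\mat u_q$ is the mean of $\mat v_0,\dots,\mat v_{q-1}$, and $\rank\mat v_j\le\dim\mathcal N\le\kappa/\lambda$. This gives the rank bound.

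Let $z_j=\normF{\bPhi_j}$. By construction $\norm{\mat G_j-\bPhi_j}\le\gamma'$. Also
\begin{equation}\label{eq:nearest}
z_j\le\normF{\mat G_j-\mat Z}\qquad\text{whenever }\norm{\mat Z}\le\gamma' .
\end{equation}
Indeed, in the bases of singular vectors of $\mat G_j$, the diagonal entries of $\mat G_j-\mat Z$ are at least $\sigma-\gamma'$.

We first show that $\mat v_j$ is almost as well aligned with $\bphi$ as $\mat u^*$ is. The definition of $\bphi$ says that
\[
\ip{\bphi}{\mat u}=\ip{\bPhi_j}{\H_{\cS\mat u}}_{\mathrm F}\qquad\text{for all }\mat u .
\]
So $\norm\bphi_2\le z_j$ by Lemma~\ref{lem:synth}. Let $\mathcal N^*$ be the tuple of row spaces of the $u_l^*$, with componentwise projection $\mat P^*$. Then $\dim\mathcal N^*\le\kappa$. Theorem~\ref{thm:sub} and the bound $e(\mathcal N)\le\norm\bphi_2^2$ give $e(\mathcal N)\le e(\mathcal N^*)+2\lambda\norm\bphi_2^2$. Equivalently,
\[
\norm{\mat P^*\bphi}_2^2\le\norm{\mat P\bphi}_2^2+2\lambda\norm\bphi_2^2 .
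\]
Since $\mat P^*\mat u^*=\mat u^*$, it follows that
\begin{equation}\label{eq:weak}
\ip{\bphi}{\mat u^*-\mat v_j}\le R\norm{\mat P^*\bphi}_2-R\norm{\mat P\bphi}_2\le R\sqrt{2\lambda}\,z_j=\eta\gamma z_j .
\end{equation}

Now let $\mat Z^*$ be the Hankel matrix of $f-g_0-\cS\mat u^*$. By Theorem~\ref{thm:chain}, $\norm{\mat Z^*}\le\gamma'$. So the convex combination
\[
\mat Z=\frac{j(\mat G_j-\bPhi_j)+\mat Z^*}{j+1}
\]
also has norm at most $\gamma'$. It satisfies
\[
(j+1)(\mat G_{j+1}-\mat Z)=j\bPhi_j+\H_{\cS(\mat u^*-\mat v_j)} .
\]
Expand the squared Frobenius norm of the right side. Equations~\ref{eq:nearest} and~\ref{eq:weak}, together with $\norm{\mat u^*-\mat v_j}_2\le2R$, give
\[
\big((j+1)z_{j+1}\big)^2\le(jz_j)^2+2\eta\gamma\,jz_j+4R^2\le(jz_j+\eta\gamma)^2+4R^2 .
\]
By induction, $jz_j\le\eta\gamma j+2R\sqrt j$ for all $j$. Hence $z_q\le2\eta\gamma$, and $\norm{\mat G_q}\le\gamma'+z_q\le(1+5\eta)\gamma$.
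\end{proof}

\subsection{Error Analysis}

The algorithm does not know $\opt_k$. It runs the last step for every $\gamma$ in
\begin{equation}\label{eq:grid}
\big\{\sigma_k(1+\eta)^i:\ i\ge1,\ \sigma_k(1+\eta)^{i-1}\le\sigma_0\big\}
\end{equation}
and keeps the best result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\sigma_k\le\opt_k\le\sigma_0$, one of these values satisfies $\opt_k<\gamma\le(1+\eta)\opt_k$. For this value, Theorem~\ref{thm:correct} bounds the error by
\[
(1+5\eta)(1+\eta)\opt_k\le(1+7\eta)\opt_k=(1+\delta)\opt_k .
\]
Every candidate has rank at most $4kJ+q\kappa/\lambda=O(k^3J\delta^{-4})$. By Equation~\ref{eq:J} and the bound on $L$,
\[
J=O\big(\min\{k^2\log(k/\delta),\ \log(\chi/\delta)\}\big).
\]
The operations are counted in Section~\ref{sec:alg}.
\end{proof}

By Equation~\ref{eq:norms}, the output also satisfies $\norm{f-g}_2\le(1+\delta)\opt_k$. Stopping before the last step gives a much smaller automaton with a weaker guarantee.

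\begin{corollary}\label{cor:coarse}
For $\delta=1/2$, the function $g_0$ has rank $O(k\min\{k^2\log(2k),\log\chi\})$ and satisfies $\normH{f-g_0}\le20\sqrt k\,\opt_k$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:chain} and Lemma~\ref{lem:synth} give $\normH{f-g_0}\le(1+3\eta+18\sqrt k)\gamma$ for every $\gamma>\opt_k$, and $g_0$ does not depend on $\gamma$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} also reduces the problem with exactly $k$ states to an instance whose number of states depends only on $k$ and $\delta$. By the triangle inequality, the optimal $k$-state error for the output $g$ is at most $(2+\delta)\opt_k$. So a $k$-state automaton that is optimal for $g$ within a factor $c$ is optimal for $f$ within a factor $1+\delta+c(2+\delta)$.
\end{remark}

\section{Algorithm}\label{sec:alg}

Algorithm~\ref{alg:main} collects the steps of Section~\ref{sec:main}. Every function is stored as a WFA. Every matrix is stored by its coefficients in bases of two invariant spaces.

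\begin{algorithm}[ht]
\caption{\texttt{SpectralApproximation}}\label{alg:main}
\DontPrintSemicolon
\SetKwInOut{Input}{input}
\SetKwInOut{Output}{output}
\Input{A minimal WFA computing $f\in\ell^2$, a target size $k<n$, an accuracy $\delta$}
\Output{A WFA computing $g$ with $\normH{f-g}\le(1+\delta)\opt_k$}
Compute $\sigma_0$ and $\sigma_k$, and let $\eta=\delta/7$\;
Compute $N$, $N'$ and $\K$ as in Corollary~\ref{cor:K}\;
Compute $L$ and $J$ from Equations~\ref{eq:L} and~\ref{eq:J}\;
Find a cheapest chain with at most $J$ links, and form $g_0$ by Equation~\ref{eq:g0}\;
\ForEach{$\gamma$ in the set of Equation~\ref{eq:grid}}{
Set $R,\kappa,\lambda,q$ by Equation~\ref{eq:par}\;
Starting from $\mat u_0=\mat 0$, repeat steps (i)--(iv) of Section~\ref{sec:correct} to obtain $\mat u_q$\;
Let $g_\gamma=g_0+\cS\mat u_q$\;
}
\Return a minimal WFA for the $g_\gamma$ with the least $\normH{f-g_\gamma}$
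\end{algorithm}

The running time follows from these observations.
\begin{itemize}
\item A WFA can be minimized in polynomial time~\cite{BR}. The inner product of two square-summable functions given by minimal WFAs is $(\balpha\otimes\balpha')^\top(\one-\sum_a\A_a\otimes\A'_a)^{-1}(\bbeta\otimes\bbeta')$. So Gram matrices, projections and singular value decompositions of Hankel matrices take polynomial time; see also~\cite{BPP19}.
\item There are $O(L^2)$ link costs. Each is the norm $\normH\cdot$ of a function of rank $O(kL)$.
\item There are $O(\delta^{-1}\log\chi)$ values of $\gamma$, and $q=O(k\delta^{-2})$ iterations for each. An iteration adds at most $\kappa/\lambda$ to the rank. So $\mat G_j$ has rank $n+O(k^3J\delta^{-4})$, and each $\phi_l$ has at most twice that rank.
\item The calls to Theorem~\ref{thm:sub} depend on $\log(T/\zeta)$. In Corollary~\ref{cor:K}, this is $O(\log\chi)$ by Equation~\ref{eq:T}. In step (iii), the function $w\mapsto\sum_{w=ps}\bPhi_j(p,s)$ is square-summable, since its norms $\norm\cdot_{(t)}$ are bounded by a convolution of two exponentially decaying sequences. The factor $r_l^{|w|/2}$ then gives $\rho(\cL)\le r_l$ on $X_l$. Hence $T(X_l)\le2^{l+1}(\dim X_l)^2$, with $l\le L=O(\log(\chi/\delta))$.
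\end{itemize}
The total is polynomial in $n$, $d$, $1/\delta$ and $\log\chi$, which completes the proof of Theorem~\ref{thm:main}.

\section{Related Work}

Approximate minimization of WFAs was introduced by Balle, Panangaden and Precup~\cite{BPP15,BPP19}. Their method truncates a canonical form and works over any alphabet. Its error is bounded in $\ell^2$ in terms of the discarded singular numbers, with no comparison to the best automaton of the same size. The spectral-norm problem was formulated and solved for one letter in~\cite{BLPPR,LBPR}, building on~\cite{AAK} and on Glover's work in control theory~\cite{Glover}. For one letter, that solution is exact and much better than ours. The closest work on several letters is~\cite{LPR}, which sets up an operator framework and leaves the construction of an approximation open.

Functions supported on strings of a fixed length are tensors, and their automata correspond to tensor trains~\cite{Oseledets}. For these, Cedillo Vayson de Pradenne and Cotler~\cite{CC} obtain a nearly optimal Euclidean error with a slightly larger bond dimension. They also give a compression that preserves inner products with all tensors of small bond dimension. Theorem~\ref{thm:sub} and Equation~\ref{eq:weak} play a similar role here. Their construction uses different matrices at each position, and it does not address the spectral norm of the Hankel matrix.

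Several of our tools are classical. The link between AAK theory and invariant subspaces in an indefinite inner product is due to Ball and Helton~\cite{BH}. It was developed by Treil and Volberg~\cite{TV} and, in noncommuting variables, by Popescu~\cite{Popescu}. The extension to a maximal positive subspace in Appendix~\ref{app:round} follows this approach. Dyadic decompositions are standard in the study of Hankel operators~\cite{Peller}, and Lemma~\ref{lem:seq} is a Bernstein-type inequality for rational functions, of the kind studied in~\cite{BE}. The iteration in Section~\ref{sec:correct} is a form of the method of Frank and Wolfe~\cite{FW}, and its analysis follows Blackwell~\cite{Blackwell}. What we add is the averaging in Equation~\ref{eq:gamma}, the merging of scales in Theorem~\ref{thm:chain}, and the resulting approximation scheme.

\section{Conclusion}

We have shown that the optimal spectral-norm error of a $k$-state automaton can be matched, up to a factor $1+\delta$, in polynomial time and over any finite alphabet. The automaton that does so has a size that depends only on $k$ and $\delta$. In place of a symbol on the unit circle, the construction uses two invariant subspaces and an exact averaging identity. A small automaton has few time scales, so the averaging needs few terms.

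The main question left open is how many additional states are necessary. One factor $k^2$ in our bound counts the eigenvalues of $\cL$, and two further factors of $k$ come from passing between the spectral and Frobenius norms. We do not know whether $O(k)$ states suffice for a constant-factor guarantee in polynomial time. It would also be useful to have a version that needs only query access to $f$, as required for extracting automata from other sequence models.

\appendix

\section{Recurrent Sequences}\label{app:seq}

\begin{proof}[Proof of Lemma~\ref{lem:seq}]
Identify square-summable sequences with functions in the Hardy space $\mathcal H^2$ of the disc. The matrix $\H=(\nu(t+t'))_{t,t'\ge0}$ is self-adjoint and has norm at most $\norm\nu_1$. The recurrence says that $\H$ annihilates $z^t\prod_i(z-\mu_i)$ for every $t\ge0$. So it annihilates $B\mathcal H^2$, where
\[
B(z)=\prod_{i=1}^m\frac{z-\mu_i}{1-\bar\mu_iz}.
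\]
Hence $\H=\boldsymbol\Pi\H\boldsymbol\Pi$, where $\boldsymbol\Pi$ is the projection onto $(B\mathcal H^2)^\perp$.

For $0\le r<1$, the sequence $x_r=(r^t)_{t\ge0}$ is the reproducing kernel at $r$. Its projection onto $B\mathcal H^2$ is $\overline{B(r)}Bx_r$. Therefore
\begin{equation}\label{eq:bernstein}
\sum_t(t+1)\nu(t)r^t=\ip{\H x_r}{x_r}\le\norm\nu_1\frac{1-|B(r)|^2}{1-r^2}\le\norm\nu_1\sum_i\frac{1-|\mu_i|^2}{(1-|\mu_i|r)^2}.
\end{equation}
The last step uses $1-\prod_iy_i\le\sum_i(1-y_i)$ for $y_i\in[0,1]$, and the identity
\[
1-\Big|\frac{r-\mu}{1-\bar\mu r}\Big|^2=\frac{(1-|\mu|^2)(1-r^2)}{|1-\bar\mu r|^2}.
\]

Letting $r\to1$ in Equation~\ref{eq:bernstein} proves (a).

For (b), we have $1-|\mu_i|^2\le2^{1-\tau_i}$ and
\[
1-|\mu_i|r_l\ge\max\{1-|\mu_i|,\,1-r_l\}\ge2^{-1-\min\{\tau_i,l\}} .
\]
So the $i$-th term in Equation~\ref{eq:bernstein} is at most $8\cdot2^{2\min\{\tau_i,l\}-\tau_i}=8\cdot2^{l-|l-\tau_i|}$.

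For (c), let $I_l=\{t:2^{l-1}\le t+1<2^l\}$ for $l\ge1$. On $I_l$ we have $r_l^t\ge1/4$, so (b) gives
\[
\sum_{t\in I_l}\nu(t)\le64\norm\nu_1\sum_i2^{-|l-\tau_i|}.
\]
Since $\sum_{t\in I_l}1/(t+1)\le1$, Cauchy-Schwarz on each $I_l$ yields
\[
\sum_t\sqrt{\frac{\nu(t)}{t+1}}\le8\sqrt{\norm\nu_1}\sum_i\sum_l2^{-|l-\tau_i|/2}\le48m\sqrt{\norm\nu_1}.\qedhere
\]
\end{proof}

\section{Proofs from Section~\ref{sec:main}}\label{app:round}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
In this proof $n=\dim X$, $T=T(X)$, $\xi=\zeta/(4T)$ and $\omega=\xi/(4n)$. We write $n_+(\U)$ and $n_-(\U)$ for the numbers of positive and negative eigenvalues of a symmetric operator $\U$.

\medskip\noindent\emph{A perturbation.}
Since $\W\succeq\one$, each ordered eigenvalue of $\one-\Q-c\W$ decreases at rate at least one in $c$. So it lies in $(-2\omega,2\omega)$ for at most one of the $n+1$ values $c=\xi(1+i/n)$, $0\le i\le n$. Choose such a value for which
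\[
\D=\one-\Q-c\W
\]
has no eigenvalue in that interval. Then $\D\preceq\one$, $\norm\D\le2$, and $p_0:=n_+(\D)\le p$.

\medskip\noindent\emph{A positive subspace.}
For a symmetric operator $\U$ on $X$, define a quadratic form on $\R\oplus X^\Sigma\oplus X$ by
\[
\beta_\U(y,(x_a),x)=y^2+\sum_a\ip{\U x_a}{x_a}-\ip{\U x}{x}.
\]
It is affine in $\U$. Let $\mathcal G$ be the subspace of vectors $v=(x(\varepsilon),(\partial_ax),x)$ with $x\in X$. On $\mathcal G$, Equations~\ref{eq:isometry} and~\ref{eq:W} give $\norm v^2=2\norm x_2^2$, $\beta_\one(v)=0$, and
\[
\beta_\D(v)=\ip{(\Q-\cL(\Q))x}{x}+c\norm x_2^2\ge\xi\norm x_2^2 .
\]
The form $\beta_\D-\omega\norm\cdot^2$ is therefore positive definite on $\mathcal G$. On the whole space it is nondegenerate, with positive index $1+dp_0+(n-p_0)$. Add to $\mathcal G$ a maximal positive definite subspace of its orthogonal complement for this form. We obtain a subspace $\mathcal G'\supseteq\mathcal G$ such that
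\begin{equation}\label{eq:Gprime}
\dim\mathcal G'=1+dp_0+(n-p_0),\qquad\beta_\D(v)\ge\omega\norm v^2\quad(v\in\mathcal G').
\end{equation}
Call $\U$ \emph{feasible} if $\beta_\U\ge0$ on $\mathcal G'$. This is a linear matrix inequality in $\U$.

\medskip\noindent\emph{Every feasible $\U$ has $n_+(\U)\le p_0$.}
For $0\le\theta<1$, let $\U_\theta=(1-\theta)\D+\theta\U$. The form $\beta_{\U_\theta}$ is positive definite on $\mathcal G'$, so its positive index is at least $\dim\mathcal G'$:
\[
1+d\,n_+(\U_\theta)+n_-(\U_\theta)\ge1+dp_0+(n-p_0).
\]
Suppose that $\U_\theta$ is singular for some $\theta<1$, and take the least such $\theta$. By continuity, $n_+(\U_\theta)\le p_0$ and $n_-(\U_\theta)\le n-p_0$, and one of these inequalities is strict. This contradicts the display. So $n_+(\U_\theta)=p_0$ for all $\theta<1$, and the claim follows by letting $\theta\to1$.

\medskip\noindent\emph{Finding a feasible operator.}
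Put $\mat V_0=\one$ and define
\[
\ip{\mat V_{j+1}x}{x}=\min\Big\{y^2+\sum_a\ip{\mat V_jx_a}{x_a}:\ (y,(x_a),x)\in\mathcal G'\Big\}.
\]
The set is nonempty because $\mathcal G\subseteq\mathcal G'$. The minimum of a positive semidefinite form over the fibres of a linear surjection is again a positive semidefinite form, so $\mat V_{j+1}\succeq\mat 0$ is well defined.

Choosing the vector in $\mathcal G$ shows that $\mat V_1\preceq\mat V_0$. The recursion is monotone, so the sequence decreases. Equation~\ref{eq:Gprime} and induction give $\mat V_j\succeq\D$. The limit $\mat V$ is therefore feasible, and satisfies $\mat V\succeq\D$ and $\mat 0\preceq\mat V\preceq\one$.

Now consider the set of feasible $\U$ with
\[
\U\succeq\D-\xi\one,\qquad-\xi\one\preceq\U\preceq2\cdot\one .
\]
By Equation~\ref{eq:Gprime}, it contains the spectral-norm ball of radius $\xi\omega/4$ around $(1-\xi/4)\mat V+(\xi/4)\D$. So Theorem~\ref{thm:ellipsoid} finds an element $\U$ of this set within the stated cost. The operator $\mat V$ is never computed.

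\medskip\noindent\emph{Extracting an automaton.}
Write the positive part of $\U$ as $\mat Z^*\mat Z$, where $\mat Z:X\to\R^{p_1}$ and $p_1\le p_0$. Then $\U\preceq\mat Z^*\mat Z\preceq\U+\xi\one$. Feasibility on $\mathcal G$ gives
\[
\norm{\mat Zx}^2\le x(\varepsilon)^2+\sum_a\norm{\mat Z\partial_ax}^2+\xi\norm x_2^2 .
\]
So the map $(x(\varepsilon),(\mat Z\partial_ax),\sqrt\xi\,x)\mapsto\mat Zx$ is a well-defined contraction. Extend it by zero on the orthogonal complement of its domain, and write its blocks as $\mat b$, $\B_a$ and $\mat C$. Then
\begin{gather}
\mat Zx=x(\varepsilon)\mat b+\sum_a\B_a\mat Z\partial_ax+\sqrt\xi\,\mat Cx,\label{eq:Z}\\
\mat b\mat b^\top+\sum_a\B_a\B_a^\top+\mat C\mat C^*\preceq\one .\label{eq:contr}
\end{gather}
For $\mat y\in\R^{p_1}$, let $g_{\mat y}(w)=\mat y^\top\B_w\mat b$. Iterating Equation~\ref{eq:contr} gives
\[
\norm{g_{\mat y}}_2^2+\sum_w\norm{\mat C^*\B_w^\top\mat y}_2^2\le\norm{\mat y}^2 .
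\]
Since $\partial_ag_{\mat y}=g_{\B_a^\top\mat y}$, the functions $g_{\mat y}$ form a left-invariant space $N$ with $\dim N\le p_1\le p$.

Next we iterate Equation~\ref{eq:Z}. After $t$ steps the remainder is $\sum_{|w|=t}\B_w\mat Z\partial_wx$. As $\sum_{|w|=t}\B_w\B_w^\top\preceq\one$, its norm is at most $\norm{\mat Z}\ip{\cL^t(\one)x}{x}^{1/2}$, which tends to zero. Therefore
\[
\mat y^\top\mat Zx=\ip{g_{\mat y}}{\mat P_Nx}+\sqrt\xi\sum_w\ip{\mat C^*\B_w^\top\mat y}{\partial_wx}.
\]
Cauchy-Schwarz and Equation~\ref{eq:W} give $\norm{\mat Zx}^2\le\norm{\mat P_Nx}_2^2+\xi T\norm x_2^2$. On the other hand,
\[
\norm{\mat Zx}^2\ge\ip{\U x}{x}\ge\norm x_2^2-\ip{\Q x}{x}-(2\xi T+\xi)\norm x_2^2 .
\]
Combining the two, and using $T\ge1$ and $4\xi T=\zeta$, we obtain
\[
\dist(x,N)^2=\norm x_2^2-\norm{\mat P_Nx}_2^2\le\ip{\Q x}{x}+\zeta\norm x_2^2 .\qedhere
\]
\end{proof}

\end{document}
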